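# Regularity up to the boundary for geometrically nonlinear Cosserat shells with general curvature energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider geometrically nonlinear Cosserat shells whose frame-indifferent energy has quadratic growth and satisfies a Gårding-type ellipticity condition. The shell may be curved, and the constitutive law may be anisotropic and non-quadratic. We prove that every weak solution $(m,R)\in W^{1,2}$ is Hölder continuous on the closed domain. It is smooth up to the boundary, except where the boundary is not smooth or the boundary condition changes. Clamped, free and partially free edges are covered. This extends the interior theorem of Gastel and Neff, which requires the uni-constant curvature energy $|DR|^2$ and a positive couple modulus. For homogeneous nonnegative quadratic energies, interior regularity holds if and only if the Legendre–Hadamard condition does. We also prove a Korn inequality whose constant depends on $R$ only through $\|DR\|_{L^2}$. It yields smooth minimizers for zero couple modulus.

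## 1 Introduction

### 1.1 Regularity background and the problem

This paper concerns the equilibrium equations of a geometrically nonlinear Cosserat shell,

$$\operatorname{Div}S+f=0,\tag{1.1}$$

$$\operatorname{Div}M+\sum_{k=1}^2\partial_km\times S_k=0.\tag{1.2}$$

The unknowns are the midsurface $m\in W^{1,2}(\omega,\mathbb R^3)$ and the microrotation $R\in W^{1,2}(\omega,\mathrm{SO}(3))$, where $\omega\subset\mathbb R^2$. The force stress $S$ and the couple stress $M$ come from a frame-indifferent energy and lie in $L^2$. The sum in (1.2) is a priori only integrable, and the system is critical in the same way as the harmonic map equation.

Weakly harmonic maps of surfaces are smooth by the work of Hélein [10]. For symmetric targets, he combined conservation laws with Wente's inequality [25]. Rivière [22] extended the theory to systems $\Delta u=\Omega\cdot Du$ with skew-symmetric $\Omega$, and Müller and Schikorra [16] carried it to the boundary. Di Fratta [4] treats principal parts $\operatorname{Div}(A\,Du)$ with a Hölder continuous $2\times2$ matrix $A$.

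Gastel and Neff [6] used Rivière's method to prove interior smoothness for a flat isotropic membrane shell with couple modulus $\mu_c>0$ and curvature energy $|DR|^2$. Gastel and Hüsken have announced the same conclusion for non-flat shells; we know this work only from the abstract [5].

The uni-constant assumption turns the principal part of (1.2) into $\Delta R$. For other curvature energies, the principal part mixes the components, and its coefficients depend on the possibly discontinuous field $R$. The last section of [6] lists four open problems:

- general curvature energies, including bending terms;
- curved shells;
- boundary regularity, in particular with partially free boundary conditions;
- existence and regularity of minimizers for $\mu_c=0$.

Theorem 5.1 settles the first three and the regularity part of the fourth. Theorem 6.2 settles existence, and Theorem 5.10 shows that the ellipticity assumption is sharp.

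Like Hélein, we rely on conservation laws. The observation that the coupling term is a div-curl product is taken from [6]. Our main step is to show that, in the frame $R$ itself, the strain is a gradient and the stress is divergence free, up to errors that are quadratic in $L^2$. The ellipticity of the geometrically linear problem then gives a reverse Hölder inequality, and no gauge has to be constructed.

Wente's estimate fails in general for Neumann data [3, 11]. Da Lio and Palmurella [3] observed that it survives if one factor has zero trace. We use a version in which the vanishing factor changes along the boundary.

### 1.2 Mechanical background

A Cosserat shell carries an orthonormal frame that is independent of its midsurface. The modulus $\mu_c$ penalizes the drill of this frame relative to the surface. For $\mu_c=0$, the energy controls only the symmetric part of the in-plane stretch, and coercivity requires a Korn inequality with coefficient $R$. Such inequalities hold for continuous coefficients [18, 21] and can fail for measurable ones [20].

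For this reason, Neff's existence theorem for $\mu_c=0$ in [19] assumes a curvature exponent larger than $2$. It also modifies the load potential. Sander, Neff and Bîrsan [23] suggested on numerical grounds that minimizers exist for the exponent $2$ as well. We prove this. We also show that a dead body force can destroy global minimizers, however small it is.

Section 2 fixes notation, Section 3 describes the model, and Section 4 gives the Euler–Lagrange equations. Section 5 contains the regularity theory. Section 6 treats $\mu_c=0$.

## 2 Notation

We write $\operatorname{Anti}(v)w=v\times w$, and $\operatorname{axl}$ is the inverse of $\operatorname{Anti}$. A matrix $X$ has columns $X_k$ and rows $X^i$. For $X\in\mathbb R^{3\times2}$, the upper $2\times2$ block is $X_\square$ and the last row is $X_\perp$. Elements of $\mathbb R^6$ and $\mathbb R^{6\times2}$ are split into upper and lower halves, $z=(z',z'')$.

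For scalar functions we put
$$D^\perp a=(-\partial_2a,\partial_1a),\qquad \{a,b\}=\langle D^\perp a,Db\rangle=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b .$$
The open square with centre $y$ and side $2r$ is $Q_r(y)$. The norm $\|\cdot\|$ is that of $L^2$ on the domain under discussion. Boundary values are traces.

## 3 The shell model

### 3.1 Energy and structure conditions

Let $\omega\subset\mathbb R^2$ be a bounded Lipschitz domain. The stretch and curvature tensors are
$$U=R^TDm,\qquad \Gamma=\big(\operatorname{axl}(R^T\partial_1R)\,|\,\operatorname{axl}(R^T\partial_2R)\big),\qquad \xi=\binom U\Gamma\in\mathbb R^{6\times2}.$$
We have $|U|=|Dm|$ and $2|\Gamma|^2=|DR|^2$. Every frame-indifferent first-order energy density is a function of $x$ and $\xi$. We consider
$$E(m,R)=\int_\omega W(x,\xi)\,dx-\int_\omega\langle f,m\rangle\,dx-\int_{\partial\omega}\langle t,m\rangle\,ds,\tag{3.1}$$
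with $W\in C^\infty(\overline\omega\times\mathbb R^{6\times2})$.

Let $\gamma_m,\gamma_R\subset\partial\omega$. Each is a finite, possibly empty, union of whole boundary curves and of open arcs with pairwise distinct endpoints. A pair $(m,R)\in W^{1,2}(\omega,\mathbb R^3\times\mathrm{SO}(3))$ is *admissible* if $m=m_0$ on $\gamma_m$ and if, on $\gamma_R$,
$$R=R_0\quad\text{(clamped case)}\qquad\text{or}\qquad R_3=R_0e_3\quad\text{(director case)}.$$
The data $f,t,m_0$ are smooth on $\mathbb R^2$, and $R_0$ is a smooth rotation field near $\overline{\gamma_R}$. A boundary point is *regular* if $\partial\omega$ is smooth near it and it is not an endpoint of $\gamma_m$ or $\gamma_R$.

Put $\gamma_1=\gamma_2=\gamma_3=\gamma_m$ and $\gamma_4=\gamma_5=\gamma_R$. Put $\gamma_6=\gamma_R$ in the clamped case and $\gamma_6=\emptyset$ in the director case. The space of infinitesimal displacements and rotations is
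$$\mathcal T=\{\phi\in W^{1,2}(\omega,\mathbb R^6):\ \phi_i=0\text{ on }\gamma_i\text{ for all }i\}.$$
We assume that there are $c_0,L>0$ with the following properties.

**(W1)** $|W_{\xi\xi}|\le L$ and $|W_{\xi x}|\le L(1+|\xi|)$.

**(W2)** There are quadratic forms $q_x$ on $\mathbb R^{6\times2}$, continuous in $x\in\overline\omega$, such that $W_{\xi\xi}(x,\xi)[\zeta,\zeta]\ge q_x(\zeta)$ for all $x,\xi,\zeta$, and
$$\int_\omega q_x(D\phi)\,dx\ge c_0\|D\phi\|^2-L\|\phi\|^2\qquad\text{for all }\phi\in\mathcal T.$$

Condition (W2) holds if $W$ is uniformly convex in $\xi$. For quadratic $W$, it is Gårding's inequality for the geometrically linear problem.

### 3.2 Examples

Consider the isotropic flat energy
$$\begin{aligned}W_{\rm iso}={}&\alpha_1|\operatorname{sym}U_\square-\mathbb 1|^2+\alpha_2|\operatorname{skew}U_\square|^2+\alpha_3\big(\operatorname{tr}(U_\square-\mathbb 1)\big)^2+\alpha_4|U_\perp|^2\\&+\beta_1|\operatorname{sym}\Gamma_\square|^2+\beta_2|\operatorname{skew}\Gamma_\square|^2+\beta_3(\operatorname{tr}\Gamma_\square)^2+\beta_4|\Gamma_\perp|^2 .\end{aligned}\tag{3.2}$$
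By Korn's second inequality, it satisfies (W2) for all our boundary conditions if
$$\alpha_1>0,\qquad\alpha_2\ge0,\qquad\alpha_1+2\alpha_3>0,\qquad\alpha_4>0,$$
and the same holds for the $\beta_i$.

The energy in the main theorem of [6] is the case
$$\alpha=\Big(\mu,\mu_c,\frac{\kappa-\mu}3,\frac{\mu+\mu_c}2\Big),\qquad\beta=(2,2,0,2).\tag{3.3}$$
Here $\mu>0$ and $\mu_c,\kappa\ge0$ suffice. The membrane $\Gamma$-limit recalled in [6] has, up to the thickness factor,
$$\alpha=\Big(\mu,\mu_c,\frac{\mu\lambda}{2\mu+\lambda},\frac{2\mu\mu_c}{\mu+\mu_c}\Big),\qquad\beta=\frac{\mu L_c^2}2\Big(b_1,b_2,\frac{b_1b_3}{b_1+b_3},\frac{2b_1b_2}{b_1+b_2}\Big).\tag{3.4}$$
It is covered for arbitrary positive constants. The bending energy of the flat membrane-bending model is a nonnegative quadratic form in $\Gamma$, so it may be added.

In the curved shell models of [7, 14], the strain measures are invertible affine functions of $\xi$, with coefficients determined by the reference surface. If that surface is smooth, (W1) and (W2) hold whenever the energy is positive definite in these measures. This includes terms that couple stretch and curvature.

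## 4 The Euler–Lagrange equations

Let $\sigma=W_\xi(x,\xi)$, $S=R\sigma'$ and $M=R\sigma''$. By (W1), $|\sigma|\le C(1+|\xi|)$.

Consider the variations $m+s\vartheta$ and $\exp(s\operatorname{Anti}\psi)R$. They change the columns of the strains at the rates
$$\delta U_k=R^T(\partial_k\vartheta-\psi\times\partial_km),\qquad\delta\Gamma_k=R^T\partial_k\psi.$$
Accordingly, an admissible pair is a *weak solution* if
$$\int_\omega\langle S,D\vartheta\rangle=\int_\omega\langle f,\vartheta\rangle+\int_{\partial\omega}\langle t,\vartheta\rangle,\tag{4.1}$$
$$\int_\omega\langle M,D\psi\rangle=\int_\omega\Big\langle\psi,\sum_k\partial_km\times S_k\Big\rangle.\tag{4.2}$$
Here $\vartheta\in W^{1,2}$ vanishes on $\gamma_m$. The field $\psi\in W^{1,2}\cap L^\infty$ vanishes on $\gamma_R$ in the clamped case, and is parallel to $R_3$ there in the director case.

Local minimizers are weak solutions. For (3.3), testing the rotation equation of [6] with $\operatorname{Anti}(\psi)R$ gives (4.2). So the solutions considered there are included.

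We shall use a local form of the equations. Fix a point of $\overline\omega$ and make it the origin. If it lies on $\partial\omega$, rotate the coordinates so that $\omega=\{x_2>g(x_1)\}$ near $0$, with $g$ Lipschitz. Put $S^{(0)}=(0\,|\,s_0)$, where
$$s_0(x)=-\sqrt{1+g'(x_1)^2}\;t(x_1,g(x_1))-\int_{g(x_1)}^{x_2}f(x_1,s)\,ds .$$
At an interior point, use this formula with $g=0$ and $t=0$. Integration by parts in $x_2$ shows that $S^{(0)}$ satisfies (4.1) for test functions supported near $0$. It is bounded, and it is smooth if $g$ is.

If $0\notin\overline{\gamma_R}$, let $R_0$ be any constant rotation. Set
$$\tilde m=m-m_0,\qquad\tilde R=R_0^TR,\qquad\tilde S=S-S^{(0)},\qquad\tilde M=R_0^TM .$$
For $\phi\in\mathcal T$ supported near $0$, with $\phi''$ bounded, we obtain
$$\int\langle\tilde S,D\phi'\rangle=0,\tag{4.3}$$
$$\int\langle\tilde M,D\phi''\rangle=\int\Big\langle R_0\phi'',\sum_k\partial_k\tilde m\times\tilde S_k\Big\rangle+\int\langle b_0,\phi''\rangle.\tag{4.4}$$
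The last term is given by
$$b_0=\sum_k\Big(R_0^T\big(\partial_km_0\times S_k+\partial_k\tilde m\times S^{(0)}_k\big)-(\partial_kR_0)^TM_k\Big),$$
and it satisfies $|b_0|\le C(1+|\xi|)$.

## 5 Regularity

This section proves our main result.

**Theorem 5.1 (regularity up to the boundary).** *Assume (W1) and (W2). Every weak solution $(m,R)$ belongs to $W^{1,p}(\omega)$ for some $p>2$, and so is Hölder continuous on $\overline\omega$. It is of class $C^\infty$ in $\omega$, and up to the boundary near every regular boundary point.*

**Remark 5.2.** If $\partial\omega$ is smooth and $\gamma_m,\gamma_R$ consist of whole boundary curves, then $(m,R)\in C^\infty(\overline\omega)$. The proof is local. The interior statement needs no boundary conditions, and it needs (4.1), (4.2) and (W2) only for compactly supported test functions.

### 5.1 Hölder regularity

We begin with five lemmas. The first is the theorem of Coifman, Lions, Meyer and Semmes [2], combined with $\mathcal H^1$–BMO duality.

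**Lemma 5.3.** *If $a\in\mathrm{BMO}(\mathbb R^2)$, $Db,Dc\in L^2(\mathbb R^2)$, and $a\{b,c\}$ is integrable, then*
$$\Big|\int_{\mathbb R^2}a\{b,c\}\Big|\le C[a]_{\rm BMO}\|Db\|\,\|Dc\|.$$

In the next two lemmas, $\mathcal D$ is a bounded simply connected Lipschitz domain.

**Lemma 5.4.** *Let $a,b,c\in W^{1,2}(\mathcal D)$ with $a$ bounded. Suppose that $\partial\mathcal D$ is divided into at most three arcs, on each of which one of $a,b,c$ vanishes. Then, with an absolute constant,*
$$\Big|\int_{\mathcal D}a\{b,c\}\Big|\le C\|Da\|\,\|Db\|\,\|Dc\|.$$

*Proof.* By subdividing, we may assume that there are three arcs. Both sides are conformally invariant, and so is the vanishing of a trace. By the Riemann–Carathéodory theorem, we may take $\mathcal D$ to be a quarter of the unit disc, with the arcs as its sides.

Reflect across the two axes and then across the unit circle. At each step, extend one function that vanishes on the mirror oddly, and the other two evenly. The form $a\,db\wedge dc$ and the orientation both change sign. So its integral doubles, as does each Dirichlet integral.

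We end with functions on $\mathbb R^2$. Now apply Lemma 5.3 and the Poincaré inequality $[a]_{\rm BMO}\le C\|Da\|$. ∎

**Lemma 5.5.** *Let $\gamma\subset\partial\mathcal D$ be an arc, the empty set, or the whole boundary. There is an orthogonal decomposition*
$$L^2(\mathcal D,\mathbb R^2)=\{D\phi:\ \phi|_\gamma=0\}\oplus\{D^\perp\chi:\ \chi|_{\partial\mathcal D\setminus\gamma}=0\},\qquad\phi,\chi\in W^{1,2}(\mathcal D).$$

*Proof.* The first space is closed by Poincaré's inequality. Orthogonality is Lemma 5.4 with $a=1$. A field orthogonal to the first space is divergence free, so it equals some $D^\perp\chi$. Then $\int_{\partial\mathcal D}\chi\,d\phi=0$ for all Lipschitz $\phi$ vanishing on $\gamma$. Hence $\chi$ is constant on the connected set $\partial\mathcal D\setminus\gamma$, and we subtract this constant. ∎

The fourth lemma is Gehring's lemma in the form of Giaquinta and Modica [8, Chapter V].

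**Lemma 5.6.** *There is $\theta_0>0$ with the following property. Let $u\in L^2(Q_\rho)$ and $H\in L^s(Q_\rho)$ with $s>2$. Suppose that*
$$\|u\|_{L^2(Q_{r/2}(y))}\le Kr^{-1}\|u\|_{L^1(Q_r(y))}+\theta_0\|u\|_{L^2(Q_r(y))}+\|H\|_{L^2(Q_r(y))}$$
*for all $Q_r(y)\subset Q_\rho$. Then*
$$\|u\|_{L^p(Q_{\rho/2})}\le C\big(\|u\|_{L^2(Q_\rho)}+\|H\|_{L^s(Q_\rho)}\big)$$
*for some $p=p(K,s)\in(2,s]$ and $C=C(K,s,\rho)$.*

We work in the local setting of Section 4. If $0\in\partial\omega$, let $\Phi(z)=(z_1,z_2+g(z_1))$, which is bi-Lipschitz and preserves area. For small $r$ and for $y$ near $0$ with $y_2\ge0$, put
$$\mathcal D_r=\Phi\big(Q_r(y)\cap\{z_2>0\}\big).$$
If $0\in\omega$, put $\mathcal D_r=Q_r(y)$.

Split $\partial\mathcal D_r$ into $\gamma_{\rm bd}=\partial\mathcal D_r\cap\partial\omega$ and the rest, $\gamma_{\rm in}$. Near $0$, each $\gamma_i$ is empty, the whole graph, or one half of it. Thus $\gamma_{\rm bd}\cap\gamma_i$, $\gamma_{\rm bd}\setminus\gamma_i$ and $\gamma_{\rm in}\cup(\gamma_{\rm bd}\cap\gamma_i)$ are connected or empty.

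Let $\mathcal T_r$ consist of those $\phi\in\mathcal T$ that vanish outside $\mathcal D_r$. Such functions satisfy
$$\|\phi\|_{L^s}\le C_sr^{2/s}\|D\phi\|\qquad(s<\infty).\tag{5.1}$$
Let $\eta$ be a cutoff function that equals $1$ on $\mathcal D_{r/2}$, vanishes outside $\mathcal D_{3r/4}$, and has $|D\eta|\le C/r$.

**Lemma 5.7.** *Let $A$ be a bounded measurable field of linear maps of $\mathbb R^{6\times2}$ such that*
$$\int\langle AD\phi,D\phi\rangle\ge\frac{c_0}4\|D\phi\|^2\qquad\text{for all }\phi\in\mathcal T_r.\tag{5.2}$$
*Let $F\in L^2$, and let $w\in W^{1,2}(\mathcal D_r,\mathbb R^6)$ satisfy $w_i=0$ on $\gamma_i\cap\gamma_{\rm bd}$ and*
$$\int\langle ADw+F,D\phi\rangle=0\qquad\text{for all }\phi\in\mathcal T_r.\tag{5.3}$$
*Then, with $C$ depending only on $c_0$, $\sup|A|$ and the Lipschitz constant of $g$,*
$$\|D(\eta w)\|\le C\big(\|\eta F\|+r^{-1}\|w\|\big),\tag{5.4}$$
$$\|Dw\|_{L^2(\mathcal D_{r/2})}\le C\big(r^{-1}\|Dw\|_{L^1(\mathcal D_r)}+\|F\|_{L^2(\mathcal D_r)}\big).\tag{5.5}$$

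*Proof.* Put $X=\|D(\eta w)\|$ and $Y=\|w\otimes D\eta\|$. Testing with $\eta^2w$ and using (5.2) gives
$$\tfrac{c_0}4X^2\le(\|\eta F\|+CY)(X+Y).$$
This proves (5.4).

If $\gamma_i$ misses the support of $\eta$, we may subtract from $w_i$ its mean before testing. Otherwise $w_i$ vanishes on a boundary arc of length at least $r/4$. In either case, the Sobolev–Poincaré inequality gives $\|w_i\|\le C\|Dw_i\|_{L^1}$, and (5.5) follows. ∎

We can now prove the first part of Theorem 5.1.

**Proposition 5.8.** *Every weak solution belongs to $W^{1,p}(\omega)$ for some $p>2$.*

*Proof.* All norms are taken on $\mathcal D_r$, and constants do not depend on $y$ or $r$. Put
$$\mathcal E=r+\|\xi\|.$$
The $L^2$ norms of $DR$, $D\tilde R$, $D\tilde m$, $\tilde S$, $\tilde M$ and $b_0$ are at most $C\mathcal E$.

*Step 1: the strain is almost a gradient.* We claim that there is $V\in W^{1,2}(\mathcal D_r,\mathbb R^6)$, with $V_i=0$ on $\gamma_i\cap\gamma_{\rm bd}$, such that
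$$\|\xi-DV\|\le C(\mathcal E^2+r).\tag{5.6}$$
The six rows of $\xi$ are
$$R_1^TDm,\quad R_2^TDm,\quad R_3^TDm,\quad-R_2^TDR_3,\quad R_1^TDR_3,\quad R_2^TDR_1.$$
Up to a bounded term, the $i$-th row is therefore a sum of fields $\pm a\,Du$. Here $a$ is an entry of $R$, and $u$ is an entry of $m-m_0$ or $R-R_0$ that vanishes on $\gamma_i$.

If $\chi$ vanishes on $\partial\mathcal D_r\setminus\gamma_i$, Lemma 5.4 gives
$$\Big|\int\langle a\,Du,D^\perp\chi\rangle\Big|\le C\mathcal E^2\|D\chi\|.$$
Thus the second component of $a\,Du$ in Lemma 5.5 has norm at most $C\mathcal E^2$. This proves (5.6).

*Step 2: the stress is almost divergence free.* We claim that
$$\Big|\int\langle\sigma,D\phi\rangle\Big|\le C(\mathcal E^2+r)\|D\phi\|\qquad\text{for all }\phi\in\mathcal T_r.\tag{5.7}$$
By (4.3) and Lemma 5.5, we have $\tilde S^j=D^\perp\chi_j$ with $\chi_j=0$ on $\gamma_{\rm bd}\setminus\gamma_m$. Since $\sigma'=R^T\tilde S+R^TS^{(0)}$,
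$$\int\langle\sigma',D\phi'\rangle=\sum_{i,j=1}^3\int R_{ji}\{\chi_j,\phi_i\}+O(r\|D\phi\|).$$
The function $\phi_i$ vanishes on $\gamma_{\rm in}\cup\gamma_m$, and $\chi_j$ vanishes on the rest of $\partial\mathcal D_r$. Lemma 5.4 bounds the sum by $C\mathcal E^2\|D\phi\|$.

Next, let $\phi''$ be bounded and put $\psi=R_0\phi''$. The first integral on the right of (4.4) is a sum of terms $\pm\int\psi_i\{\chi_j,\tilde m_l\}$. We have
$$\psi=0\text{ on }\gamma_{\rm in},\qquad\tilde m=0\text{ on }\gamma_{\rm bd}\cap\gamma_m,\qquad\chi_j=0\text{ on }\gamma_{\rm bd}\setminus\gamma_m.$$
So Lemma 5.4 applies again. The term containing $b_0$ is at most $Cr\mathcal E\|D\phi''\|$, by (5.1). Hence
$$\Big|\int\langle\tilde M,D\phi''\rangle\Big|\le C\mathcal E^2\|D\phi''\|,$$
and truncation removes the assumption that $\phi''$ is bounded.

Lemma 5.5 now gives functions $\chi_{j+3}$, for $j=1,2,3$, with
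$$\|\tilde M^j-D^\perp\chi_{j+3}\|\le C\mathcal E^2,\qquad\|D\chi_{j+3}\|\le C\mathcal E,\qquad\chi_{j+3}=0\text{ on }\gamma_{\rm bd}\setminus\gamma_{j+3}.$$
As $\sigma''=\tilde R^T\tilde M$, it follows that
$$\int\langle\sigma'',D\phi''\rangle=\sum_{i,j=1}^3\int\tilde R_{ji}\{\chi_{j+3},\phi_{i+3}\}+O(\mathcal E^2\|D\phi\|).$$
In each term, $\phi_{i+3}$ vanishes on $\gamma_{\rm in}$, and $\chi_{j+3}$ vanishes on $\gamma_{\rm bd}\setminus\gamma_R$. On $\gamma_{\rm bd}\cap\gamma_R$, the function $\phi_{i+3}$ vanishes unless we are in the director case and $i=3$. In that case $\chi_6$, $\tilde R_{13}$ and $\tilde R_{23}$ vanish there. Thus Lemma 5.4 applies to every term, and (5.7) is proved.

*Step 3: a reverse Hölder inequality.* Write
$$\sigma=A\xi+W_\xi(x,0),\qquad A(x)=\int_0^1W_{\xi\xi}(x,s\xi(x))\,ds.$$
Then $|A|\le L$. By (W2) and (5.1), $A$ satisfies (5.2) for small $r$.

Let $\bar\sigma$ be the orthogonal projection of $\sigma$ onto $D\mathcal T_r$, and put $F=\sigma-\bar\sigma-A\,DV$. Then $V$ solves (5.3), and $\|F\|\le C(\mathcal E^2+r)$ by (5.6) and (5.7). Combining (5.5) and (5.6), we find
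$$\|\xi\|_{L^2(\mathcal D_{r/2})}\le Cr^{-1}\|\xi\|_{L^1(\mathcal D_r)}+C\mathcal E\,\|\xi\|_{L^2(\mathcal D_r)}+Cr .$$

In a sufficiently small neighbourhood of $0$, the factor $C\mathcal E$ is uniformly as small as we wish. Apply Lemma 5.6, with constant $H$, to $|\xi|$. At a boundary point, apply it instead to the even extension of $|\xi|\circ\Phi$; this changes the integrals over squares by a factor of at most two. We obtain $\xi\in L^p$ near $0$ for some $p>2$. Finitely many such neighbourhoods cover $\overline\omega$. ∎

### 5.2 Higher regularity

We use linear Schauder theory in the following form. For the interior estimate see [9, Theorem 5.19]. For the boundary estimate see [1] and [15, §6.4]; the coercivity (5.2) implies the complementing condition.

**Lemma 5.9.** *In Lemma 5.7, let $\mathcal D_r$ be a square or a half-square with $g=0$. Suppose that each $\gamma_i$ contains $\gamma_{\rm bd}$ or is disjoint from it. If $A,F\in C^{0,\delta}(\overline{\mathcal D_r})$ with $0<\delta<1$, then $w\in C^{1,\delta}(\overline{\mathcal D_{r/2}})$. Its norm is bounded in terms of $r,\delta,c_0,\|w\|$ and the $C^{0,\delta}$ norms of $A$ and $F$.*

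*Proof of Theorem 5.1.* Let $0$ be an interior point or a regular boundary point. It suffices to prove, for every $j$, that the solution is $C^j$ near $0$. We may therefore shrink the neighbourhood at each step.

*Step 1: a system in divergence form.* The solution is continuous by Proposition 5.8. After a rotation of $\mathbb R^3$, we have $R(0)=\mathbb 1$. Without changing the boundary conditions near $0$, we can arrange that $R_0(0)=\mathbb 1$ and $\tilde m(0)=0$. Write
$$\tilde R=\exp(\operatorname{Anti}\theta),\qquad v=(\tilde m,\theta).$$
Then $v\in W^{1,p}$, $v(0)=0$, and $v_i=0$ on $\gamma_i$ near $0$. Moreover,
$$\xi=\Theta(x,v)Dv+\xi_0(x,v),$$
where $\Theta$ and $\xi_0$ are smooth and $\Theta(0,0)$ is the identity.

Since $\tilde m$ is bounded, we can test (4.3) with $(R_0\phi'')\times\tilde m$. Combining the result with (4.4) eliminates the quadratic term. We arrive at
$$\int\langle\mathcal A(x,v,Dv),D\phi\rangle=\int\langle\mathcal B(x,v,Dv),\phi\rangle\qquad(\phi\in\mathcal T_r).\tag{5.8}$$
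Here, with cross products taken column by column,
$$\mathcal A=\big(\tilde S,\ \tilde M+R_0^T(\tilde m\times\tilde S)\big),\qquad\mathcal B=\Big(0,\ b_0-\sum_k(\partial_kR_0)^T(\tilde m\times\tilde S_k)\Big).$$
These are smooth functions of $(x,v,P)$, where $P$ stands for $Dv$. By (W1),
$$|\mathcal A_P|\le C,\qquad|\mathcal A|+|\mathcal A_x|+|\mathcal A_v|+|\mathcal B|\le C(1+|P|).\tag{5.9}$$
Also $\mathcal A_P=\Theta'W_{\xi\xi}\Theta$, with a smooth matrix $\Theta'(x,v)$ that is the identity at $(0,0)$.

At a boundary point, choose the coordinates with $g'(0)=0$, and flatten the boundary by $\Phi$. Since $D\Phi(0)=\mathbb 1$, the properties just listed persist. By (W2), (5.1) and continuity, for small $r$ and for $(x,v)$ near $(0,0)$ we have
$$\int q_0(D\phi)\ge\frac{c_0}2\|D\phi\|^2\quad(\phi\in\mathcal T_r),\qquad\langle\mathcal A_P\zeta,\zeta\rangle\ge q_0(\zeta)-\frac{c_0}4|\zeta|^2 .$$
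Consequently, any field of averages of $\mathcal A_P$ satisfies (5.2).

Test functions oscillating rapidly in $x_2$ give $q_0(z\otimes e_2)\ge\frac{c_0}2|z|^2$. So $P_2\mapsto\mathcal A_2(x,v,P_1,P_2)$ is strongly monotone, and hence a diffeomorphism of $\mathbb R^6$. Writing $\mathcal A[v]=\mathcal A(x,v,Dv)$, we obtain a smooth function $\Xi$ with
$$\partial_2v=\Xi\big(x,v,\partial_1v,\mathcal A_2[v]\big).\tag{5.10}$$

*Step 2: the gradient is Hölder continuous.* Let $w=\Delta_hv=(v(\cdot+he_1)-v)/h$. Differencing (5.8) shows that $w$ solves (5.3) with
$$A=\int_0^1\mathcal A_P(z_s)\,ds,\qquad F=\int_0^1\Big(\mathcal A_{x_1}(z_s)+\mathcal A_v(z_s)w+\mathcal B[v](\cdot+she_1)\otimes e_1\Big)ds,$$
where $z_s=(x+she_1,\,v+shw,\,Dv+shDw)$. By (5.9), $|F|\le H(1+|w|)$, with $H$ bounded in $L^p$ uniformly in $h$.

Hölder's inequality and (5.1) give
$$\|\eta F\|\le C+Cr^{1-2/p}\|D(\eta w)\|.$$
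Fix $r$ so small that the last term can be absorbed in (5.4). Then $w$ is locally bounded in $W^{1,2}$, and so in every $L^s$ with $s<\infty$, uniformly in $h$.

It follows that $F$ is bounded in $L^{p_1}$ for some $p_1>2$. By (5.5) and Lemma 5.6, again with even extension at the boundary, $Dw$ is locally bounded in $L^{p_2}$ for some $p_2\in(2,p_1]$.

Letting $h\to0$, we obtain $\partial_1v\in W^{1,p_2}$ and $\partial_1\mathcal A[v]\in L^{p_2}$. The equation
$$\partial_2\mathcal A_2[v]=-\partial_1\mathcal A_1[v]-\mathcal B[v]\tag{5.11}$$
then shows that $\mathcal A_2[v]\in W^{1,p_2}$. Thus $\partial_1v$ and $\mathcal A_2[v]$ are Hölder continuous. By (5.10), $v\in C^{1,\delta}$ for some $\delta>0$.

*Step 3: iteration.* The fields $A$ and $F$ are now bounded in $C^{0,\delta}$. Lemma 5.9 gives $\partial_1v\in C^{1,\delta}$. Then (5.11) gives $\mathcal A_2[v]\in C^{1,\delta}$, and (5.10) gives $v\in C^{2,\delta}$.

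Suppose that $v\in C^{j,\delta}$ with $j\ge2$. Then
$$\partial_1^{j-1}\mathcal A[v]=\mathcal A_P[v]\,D\partial_1^{j-1}v+G,$$
where $\mathcal A_P[v]$ and $G$ belong to $C^{1,\delta}$. Also $\partial_1^{j-1}\mathcal B[v]\in C^{0,\delta}$. Hence $\Delta_h\partial_1^{j-1}v$ solves (5.3) with $A$ and $F$ bounded in $C^{0,\delta}$. Lemma 5.9 yields $\partial_1^jv\in C^{1,\delta}$.

Finally, (5.11) expresses $\partial_2^2v$ as a smooth function of $x$, $v$, $Dv$ and $D\partial_1v$. Differentiating this relation shows successively that $\partial_1^{j-1}\partial_2^2v,\dots,\partial_2^{j+1}v$ belong to $C^{0,\delta}$. So $v\in C^{j+1,\delta}$, and the induction is complete. ∎

### 5.3 Remarks on sharpness

For homogeneous quadratic materials, we can characterize interior regularity. In this subsection, weak solutions are tested with compactly supported functions unless boundary conditions are specified.

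**Theorem 5.10.** *Let $f=0$. Let $W(\xi)$ be a quadratic polynomial that is bounded below, and let $q$ be its quadratic part. All weak solutions are smooth in $\omega$ if and only if*
$$q(z\otimes\nu)>0\qquad\text{for all }z\in\mathbb R^6\setminus\{0\},\ \nu\in\mathbb R^2\setminus\{0\}.$$

*Proof.* Under this condition, Plancherel's theorem gives (W2) for compactly supported $\phi$, and Remark 5.2 applies.

Otherwise, since $q\ge0$, we have $q(z\otimes\nu)=0$ for some $z\ne0$ and some unit vector $\nu$. The quadratic polynomial $y\mapsto W(y\otimes\nu)$ is bounded below, so it has a minimum point $y_0$. It is affine, and hence constant, in the direction $z$. Thus $y_0+z$ is also a minimum point.

Let $y(s)=y_0$ for $s<s_0$ and $y(s)=y_0+z$ for $s>s_0$, where the line $\langle x,\nu\rangle=s_0$ meets $\omega$. Solve
$$\dot R=R\operatorname{Anti}(y''),\qquad\dot m=Ry',$$
and evaluate at $s=\langle x,\nu\rangle$. Then $\xi=y\otimes\nu$, and minimality gives $S\nu=M\nu=0$.

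All fields depend only on $s$, so $\operatorname{Div}S=\operatorname{Div}M=0$. Also $\sum_k\partial_km\times S_k=\dot m\times S\nu=0$. This is a weak solution whose gradient jumps. ∎

For a nonnegative energy (3.2), the criterion reads
$$\alpha_1+\alpha_2>0,\qquad\alpha_1+\alpha_3>0,\qquad\alpha_4>0,$$
together with the same inequalities for the $\beta_i$. Consider the $\Gamma$-limit (3.4) with $\mu,b_1,L_c>0$ and the other constants nonnegative. All its weak solutions are smooth exactly when $\mu_c>0$ and $b_2>0$.

**Remark 5.11.** Let $Z(\varphi)$ be the rotation by the angle $\varphi$ about $e_3$, and take
$$W=W_0(U_\perp,\Gamma_\perp)+|U_\square|^2+|\Gamma_\square|^2.$$
For $m=u_1e_3$ and $R=Z(u_2)$, the unloaded equations reduce to $\operatorname{Div}DW_0(Du)=0$. This has two consequences.

1. Condition (W2) cannot be replaced by strong polyconvexity. Székelyhidi [24] constructed a smooth strongly polyconvex $W_0$, with bounded second derivatives, that admits Lipschitz solutions which are nowhere $C^1$.
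2. The endpoints of $\gamma_m$ must be excluded from the smoothness statement. Take $W=|\xi|^2$, $u_2=0$ and $u_1=\operatorname{Im}\sqrt{x_1+ix_2}$ in the upper half-plane. This solution vanishes on the positive axis and is free on the negative axis. It is not in $W^{1,4}$ near $0$.

## 6 Zero Cosserat couple modulus

Theorem 5.1 already covers (3.3) with $\mu_c=0$. It remains to produce solutions.

Let $U_0$ be a smooth field of invertible $2\times2$ matrices near $\overline\omega$. It represents the reference stretch, and $U_0=\mathbb 1$ for a flat shell. The part of the stretch that the energy still controls is
$$\mathcal KU=\big(\operatorname{sym}(U_\square U_0^{-1}),\ U_\perp\big).$$

### 6.1 A Korn inequality

A bounded sequence of rotation fields in $W^{1,2}$ may concentrate. The following inequality is nevertheless uniform along such a sequence.

**Theorem 6.1.** *Let $\gamma\subset\partial\omega$ be nonempty and relatively open. For every $\Lambda>0$ there is $C_\Lambda$ such that*
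$$\|Dm\|\le C_\Lambda\|\mathcal K(R^TDm)\|$$
*for all $m\in W^{1,2}(\omega,\mathbb R^3)$ vanishing on $\gamma$, and all $R\in W^{1,2}(\omega,\mathrm{SO}(3))$ with $\|DR\|\le\Lambda$.*

*Proof. Step 1: an estimate with a BMO remainder.* Let $J$ be the planar rotation by $\pi/2$, and let $B=JU_0$. Define the drill $d$ by $\operatorname{skew}(U_\square U_0^{-1})=dJ$. Then
$$U=d\binom B0+Y,\qquad|Y|\le C|\mathcal KU|.$$
Taking the curl of the first two rows of $U=R^TDm$ gives
$$\langle B^i,D^\perp d\rangle=\sum_l\{R_{li},m_l\}-\operatorname{curl}Y^i-d\operatorname{curl}B^i,\qquad i=1,2.\tag{6.1}$$
Nečas' inequality [17] states that $\|d\|\le C(\|d\|_{H^{-1}}+\|Dd\|_{H^{-1}})$ on bounded Lipschitz domains. As $B$ is smooth and invertible, we obtain
$$\|Dm\|\le C\Big(\|\mathcal KU\|+\|U\|_{H^{-1}}+\sum_{i,l}\|\{R_{li},m_l\}\|_{H^{-1}}\Big).\tag{6.2}$$

Let $[m]$ be the supremum of the mean oscillation of $m$ over squares contained in $\omega$. By Jones' theorem [12], $m$ extends to $\mathbb R^2$ with BMO seminorm at most $C[m]$. If $\bar m$ is the mean of $m$ over $\omega$, the John–Nirenberg inequality gives $\|m-\bar m\|_{L^4(\omega)}\le C[m]$. Extend the entries of $R$ to $\mathbb R^2$ with gradient norm at most $C\Lambda$.

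For $\phi\in C_0^\infty(\omega)$, integration by parts and Lemma 5.3 give
$$\Big|\int\phi\{R_{li},m_l\}\Big|=\Big|\int m_l\{\phi,R_{li}\}\Big|\le C\Lambda[m]\,\|D\phi\|.$$
Similarly,
$$\Big|\int\phi\,R^T\partial_km\Big|\le C\big(\|D\phi\|+\Lambda\|\phi\|_{L^4}\big)\|m-\bar m\|_{L^4}.$$
Hence
$$\|Dm\|\le C\big(\|\mathcal KU\|+(1+\Lambda)[m]\big).\tag{6.3}$$

*Step 2: rigidity.* Suppose that $\mathcal KU=0$ on a connected open set $\Omega$, and that $Dm,DR\in L^2(\Omega)$. We claim that either $d\equiv0$, or $d\ne0$ almost everywhere and $D\log|d|\in L^2(\Omega)$. This is related to the unique continuation results of Lankeit, Neff and Pauly [13]. We need it only when $\Omega$ is bounded or $B$ is constant.

By (6.1), $d\in W^{1,1}_{\rm loc}$ and
$$|Dd|\le C|d|\,(|DR|+|DB|).$$
So the gradients of $\frac12\log(d^2+\varepsilon^2)$ are bounded in $L^2(\Omega)$ as $\varepsilon\to0$. If $d\not\equiv0$, these functions have a finite limit on a set of positive measure. Poincaré's inequality then bounds them in $W^{1,2}_{\rm loc}(\Omega)$, which proves the claim.

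*Step 3: compactness.* If the theorem fails, there are pairs $(m_n,R_n)$ as in the statement with
$$\|Dm_n\|=1,\qquad\|\mathcal K(R_n^TDm_n)\|\to0.$$
By (6.3), for large $n$ there are squares $Q_{r_n}(x_n)\subset\omega$ on which the mean oscillation of $m_n$ is bounded below by a positive constant. We pass to subsequences without further mention.

Suppose first that $\inf r_n>0$. Then the $W^{1,2}$-weak limit $(m,R)$ has $m\not\equiv0$ and $m=0$ on $\gamma$. Since $R_n\to R$ boundedly almost everywhere, we have $R_n^TDm_n\rightharpoonup R^TDm$ in $L^2$. So $\mathcal KU=0$.

Enlarge $\omega$ across a small piece of $\gamma$, extending $m$ by zero and $R$ by reflection. Then $\mathcal KU=0$ still holds, and $d$ vanishes on an open set. Step 2 gives $d\equiv0$, and hence $m\equiv0$. This is a contradiction.

Suppose now that $r_n\to0$ and $x_n\to x_\infty$. Rescale by $x=x_n+r_ny$, and subtract from $m_n$ its mean on the square. The Dirichlet integrals are unchanged. Since $\omega$ is Lipschitz, there is an open convex cone $\mathcal C$ with vertex $0$ such that every bounded part of $\Omega=Q_1(0)\cup\mathcal C$ eventually lies in the rescaled domains.

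We obtain a limit $(m,R)$ on $\Omega$ with $Dm,DR\in L^2(\Omega)$ and $\mathcal KU=0$, where $U_0$ is frozen at $x_\infty$. By Rellich's theorem, $m$ is not constant on $Q_1(0)$. Step 2 shows that $u=\log|d|$ has gradient in $L^2(\Omega)$.

Let $u_j$ be the mean of $u$ on $\Sigma_j=\mathcal C\cap\{2^j<|y|<2^{j+1}\}$. Poincaré's inequality gives
$$|u_{j+1}-u_j|\le C\|Du\|_{L^2(\Sigma_j\cup\Sigma_{j+1})}\to0.$$
Thus $u_j=o(j)$. By Jensen's inequality,
$$\int_{\Sigma_j}d^2\ge c\,4^je^{2u_j}\to\infty.$$
This contradicts $Dm\in L^2(\Omega)$. ∎

### 6.2 Minimizers and dead loads

We assume (W1) and the following condition.

**(W3)** For all $x$, $\xi=\binom U\Gamma$ and $\zeta$,
$$W_{\xi\xi}[\zeta,\zeta]\ge c_0\big(|\mathcal K\zeta'|^2+|\zeta''|^2\big),\qquad W\ge c_0\big(|\mathcal KU|^2+|\Gamma|^2\big)-L.$$

It holds for (3.3) with $\mu>0$ and $\mu_c=0$, with or without bending terms. It implies (W2), with other constants, by (6.2) applied with $R=\mathbb 1$.

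**Theorem 6.2.** *Assume (W1) and (W3). Suppose that $\gamma_m\ne\emptyset$ and that an admissible pair exists.*

*(a) If $f=t=0$, then $E$ has a global minimizer among admissible pairs. If $f$ and $t$ are sufficiently small in $L^\infty$, it has a local minimizer with respect to $W^{1,2}$. All these minimizers have the regularity stated in Theorem 5.1.*

*(b) Suppose in addition that $U_0=\mathbb 1$, $\gamma_R=\emptyset$ and $W\le C(1+|\mathcal KU|^2+|\Gamma|^2)$. If $f\not\equiv0$ in $\omega$, then $\inf E=-\infty$.*

The growth bound in (b) holds for (3.3) with $\mu_c=0$.

*Proof of (a).* Fix an admissible pair, and let $I_*$ be its value of $\int_\omega W$. Choose $\Lambda>0$ with
$$c_0\Lambda^2-L|\omega|-1>I_*+1.$$
Let $\mathcal X$ be the set of admissible pairs with $\|\Gamma\|\le\Lambda$. It contains the fixed pair. Theorem 6.1, applied to $m-m_0$, gives
$$\|m\|_{W^{1,2}}\le C(1+\|\mathcal KU\|)\qquad\text{on }\mathcal X.$$
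For small loads, the fixed pair therefore has energy at most $I_*+1$, and
$$E\ge\frac{c_0}2\|\mathcal KU\|^2+c_0\|\Gamma\|^2-L|\omega|-1\qquad\text{on }\mathcal X.$$

So a minimizing sequence in $\mathcal X$ is bounded in $W^{1,2}$. Along a weakly convergent subsequence, the strains converge weakly in $L^2$, and the limit lies in $\mathcal X$. Since $W$ is convex in $\xi$, the limit minimizes $E$ on $\mathcal X$.

By the choice of $\Lambda$, this minimizer has $\|\Gamma\|<\Lambda$. It is therefore a local minimizer and a weak solution. Without loads, every pair outside $\mathcal X$ has energy greater than $I_*$, so the minimizer is global.

*Proof of (b).* After a translation of the plane and a rotation of $\mathbb R^3$, there is a disc $B_{4\rho}(0)\Subset\omega$ with $\int_{B_\rho}f_3<0$. Use polar coordinates $(r,\varphi)$. For odd $n$, put $\tau=n\log(r/\rho)$ and
$$X_n=Z(n\varphi)\,(\operatorname{sech}\tau,\,0,\,\tanh\tau)^T.$$
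This is a conformal map that covers the sphere $n$ times.

Let $G(\tau)\in\mathrm{SO}(3)$ have first two columns $(-\tanh\tau,0,\operatorname{sech}\tau)^T$ and $e_2$. Differentiation gives
$$DX_n=\frac nr\operatorname{sech}\tau\;Z(n\varphi)G(\tau)Z(-\varphi)\binom{\mathbb 1}0.$$
On the annulus $\rho/2\le r\le2\rho$, define
$$R_n=Z(n\varphi)G(\tau)Z(-\pi/2)Z(-\varphi).$$
There $|DR_n|\le Cn$. Also $R_n^TDX_n$ is a multiple of $\binom J0$, so $\mathcal K(R_n^TDX_n)=0$.

On each boundary circle of the annulus, $R_n$ has the form
$$Z((n-1)\varphi)\cdot Z(\varphi)G_\pm Z(-\varphi),\qquad G_\pm\in\mathrm{SO}(3)\text{ constant}.$$
The first factor traverses the contractible loop $Z(2\varphi)$ exactly $(n-1)/2$ times. Contract it with one fixed smooth homotopy of that loop. Contract the second factor by joining $G_\pm$ to $\mathbb 1$ along a shortest geodesic. This extends $R_n$ to $\omega$, with $|DR_n|\le Cn$ and with $R_n=\mathbb 1$ for $r\le\rho/4$ and $r\ge4\rho$.

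Let $\eta$ be a radial cutoff function that equals $1$ on the annulus and is supported in $\rho/3<r<3\rho$. Put
$$m_n=\eta X_n+(1-\eta)\operatorname{sign}(r-\rho)\,e_3-e_3 .$$
Then $m_n$ is supported in $B_{3\rho}$, and $m_n\to-2e_3\mathbf 1_{B_\rho}$ boundedly almost everywhere. Outside the annulus, $|Dm_n|\le Cn2^{-n}$. Therefore
$$\|\mathcal K(R_n^TDm_n)\|\le Cn2^{-n},\qquad\int_\omega\langle f,m_n\rangle\ge c>0$$
for large $n$. The pairs $(m_0+n^3m_n,R_n)$ are admissible, and
$$E(m_0+n^3m_n,R_n)\le C\big(1+n^84^{-n}+n^2\big)-cn^3\to-\infty.\qquad∎$$

In this example, $\|Dm_n\|$ is bounded away from zero. So, for a flat shell, the best constant in Theorem 6.1 grows at least exponentially in $\Lambda$.

## 7 Conclusion and open problems

For Cosserat shells with quadratic growth, coercivity of the geometrically linear problem implies smoothness of all weak solutions, in the interior and at regular boundary points. For homogeneous nonnegative quadratic energies, the interior criterion is exact. With zero couple modulus, the displacement-driven problem for (3.3) has smooth minimizers. Under a dead body force and with free rotations, only local minimizers can exist.

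Several questions remain. We do not know whether weak solutions exist for $\mu_c=0$ under large dead loads. Our proof of Theorem 6.1 gives no upper bound for $C_\Lambda$. Energies that become infinite under total compression violate (W1) and are not covered. Finally, the proof uses dimension two throughout, so it does not address the bulk model with general curvature energy.
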